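\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Complete intersections with the most automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^N$ be a smooth complex complete intersection of type $(d_1,\ldots,d_c)$, where $c\geq 2$, and let $m$ be the greatest common divisor of the degrees. We prove that, if $N$ is large with respect to the type, then $X$ has at most $m^N(N+1)!$ automorphisms when $m\geq 2$, and at most $(N+2)!$ when $m=1$. We describe the varieties for which equality holds. For every $c$ and $m$ there are types for which they exist.

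In contrast with hypersurfaces, factorial growth in $N$ imposes congruence conditions on the degrees. If these fail, for instance if two degrees are equal, then the largest order of an automorphism group grows exponentially. In codimension two the growth is factorial exactly when $d_2-d_1$ is a positive divisor of $d_1$ or of $d_1-1$, and it is exponential for all other types.
\end{abstract}

\maketitle

\section{Introduction}

All varieties and representations in this paper are complex. A smooth complete intersection of type $\dd=(d_1,\ldots,d_c)$, where $2\leq d_1\leq\cdots\leq d_c$, is the zero set $X\subset\PP^N$ of forms $f_1,\ldots,f_c$ of these degrees whose differentials are linearly independent at every point of $X$. If $\dim X\geq 3$ and $X$ is not a quadric, then $\Aut(X)$ is a finite subgroup of $\PGL_{N+1}(\CC)$; see \cite{Ben13}.

It is natural to ask how large this group can be. For hypersurfaces the question goes back at least to Howard and Sommese \cite{HS81}. It was answered by Esser and Li \cite{EL25} and by Yang, Yu and Zhu \cite{YYZ25}: apart from finitely many pairs $(N,d)$, the maximum is the order $d^N(N+1)!$ of the group of the Fermat hypersurface. In higher codimension, recent work has concerned the general complete intersection \cite{CPZ24,Cui26} and the analogues of the Fermat and Klein hypersurfaces \cite{DLP26}. We are not aware of a sharp bound in high dimension, except for intersections of two quadrics, whose equations can be diagonalized.

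We study this problem for a fixed type with $c\geq 2$ and for large $N$. Our main result, Theorem \ref{main}, gives a bound which depends only on $N$ and on the greatest common divisor of the degrees, and describes the case of equality. Theorem \ref{exp} exhibits a phenomenon which does not occur for hypersurfaces: the order of growth depends on congruences between the degrees. For example, it is factorial for the types $(2,4)$ and $(3,5)$, and exponential for $(2,5)$, $(3,3)$ and $(3,7)$. In codimension two we determine the order of growth for every type (Corollary \ref{codim2}).

The proofs proceed as follows. Abelian subgroups of $\Aut(X)$ have at most exponential order. We show that a finite linear group in which all abelian subgroups have very large index contains an alternating group acting by copies of its standard representation. The equations of $X$ can be chosen invariant under that group, and their gradients at suitable eigenvectors then give the congruences. If $\Aut(X)$ is close to factorial size, only one copy occurs. In that case $X$ is invariant under a large reflection group, and the classification of Shephard and Todd applies. As in \cite{EL25,YYZ25}, the group theory relies on the classification of finite simple groups.

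The results are stated in Section \ref{Sec:2}. Section \ref{Sec:3} contains the group theory, and Section \ref{Sec:4} the restrictions imposed by the equations. Theorem \ref{main} is proved in Section \ref{Sec:5}. Theorem \ref{exp} and Corollary \ref{codim2} are proved in Section \ref{Sec:6}.

\section{Main results}\label{Sec:2}

From now on $\dd$ is a fixed type with $c\geq2$, and $N\geq c+3$. We set $d=d_c$ and $m=\gcd(d_1,\ldots,d_c)$. We denote by $M(\dd,N)$ the largest order of the automorphism group of a smooth complete intersection of type $\dd$ in $\PP^N$. The symbols $\Sym_t$, $\Alt_t$ and $\mu_e$ stand for the symmetric group, the alternating group and the group of $e$-th roots of unity.

\subsection{Symmetric complete intersections}

\begin{definition}
If $m\geq2$, we call $X$ \emph{symmetric} if, in suitable coordinates, its equations can be chosen to be symmetric polynomials in $x_0^m,\ldots,x_N^m$. If $m=1$, we call $X$ \emph{symmetric} if $\PP^N$ can be identified with the hyperplane $x_0+\cdots+x_{N+1}=0$ of $\PP^{N+1}$ so that the equations are symmetric polynomials in $x_0,\ldots,x_{N+1}$.
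\end{definition}

A symmetric complete intersection carries a faithful action of $\mu_m^N\rtimes\Sym_{N+1}$ in the first case, and of $\Sym_{N+2}$ in the second. The order of this group is $\beta(N+1)$, where
\[
\beta(n)=\begin{cases} m^{n-1}\,n! & \text{if } m\geq2,\\ (n+1)! & \text{if } m=1.\end{cases}
\]

\begin{proposition}\label{examples}
Smooth symmetric complete intersections exist, for every $N$, in the types
\[
\bigl(ma,\,m(a+1),\ldots,m(a+c-1)\bigr)\quad (m\geq2,\ a\geq1)
\qquad\text{and}\qquad (2,3,\ldots,c+1).
\]
\end{proposition}

\begin{proof}
Consider the equations $\sum_j x_j^{m(a+i)}=0$, for $0\leq i<c$. At a non-zero solution, let $y_1,\ldots,y_s$ be the distinct non-zero values of the $x_j^m$, and let $n_1,\ldots,n_s$ be their multiplicities. Then $\sum_l n_ly_l^{a+i}=0$ for $0\leq i<c$, so $s>c$ by the Vandermonde determinant. Up to non-zero factors in its rows and columns, the Jacobian matrix contains the matrix $(y_l^i)$. Hence it has rank $c$. For the second type, apply the same argument in $\PP^{N+1}$ with $m=a=1$ and $c+1$ equations.
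\end{proof}

\subsection{Automorphisms of complete intersections}

The following is the analogue, in higher codimension, of the extremal property of the Fermat hypersurface.

\begin{theorem}\label{main}
There are constants $N_0$ and $C$, depending only on $\dd$, with the following property. If $X\subset\PP^N$ is a smooth complete intersection of type $\dd$ and $N\geq N_0$, then
\[
|\Aut(X)|\leq\begin{cases} m^N(N+1)! & \text{if } m\geq2,\\ (N+2)! & \text{if } m=1.\end{cases}
\]
Equality holds if and only if $X$ is symmetric. If $X$ is not symmetric, then $|\Aut(X)|$ is at most $C/N$ times this bound.
\end{theorem}

By Proposition \ref{examples}, for every $c$ and $m$ there are types for which the bound is attained.

\begin{remark}
The constant $N_0$ has to depend on the degrees. If $g$ and $h$ are general forms of degrees $a$ and $a+1$ in $x_1,\ldots,x_N$, then $x_0^a+g=h=0$ is smooth, has $m=1$, and has an automorphism of order $a$.
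\end{remark}

For integers $r\geq2$ and $b$, let $c_r(b)$ be the number of indices $i$ with $d_i\equiv b \pmod r$. We say that $\dd$ is \emph{balanced} if
\[
c_r(b)\leq c_r(0)+1\qquad\text{for all } r\geq2 \text{ and all } b\not\equiv0,1\pmod r.
\]
A type with two equal degrees is not balanced, as one sees by taking $r=d+1$.

\begin{theorem}\label{exp}
If $\dd$ is not balanced, then there is a constant $C$, depending only on $\dd$, such that
\[
2^{\lfloor (N+1)/(c+1)\rfloor}\leq M(\dd,N)\leq C^N.
\]
\end{theorem}

\begin{corollary}\label{codim2}
Let $\dd=(d_1,d_2)$, let $\delta=d_2-d_1$, and let $N$ be large.
\begin{enumerate}
\item If $\delta\geq2$ divides $d_1$, then $M(\dd,N)=\delta^N(N+1)!$.
\item If $\delta\geq1$ divides $d_1-1$, then $N!\leq M(\dd,N)\leq (N+2)!$.
\item In all other cases, $2^{\lfloor(N+1)/3\rfloor}\leq M(\dd,N)\leq C^N$ for a constant $C=C(\dd)$.
\end{enumerate}
\end{corollary}

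\begin{remark}
We do not make $N_0$ explicit, and in general we do not determine the exact value of $M(\dd,N)$ in cases (2) and (3). For $c\geq3$ we do not know whether every balanced type has factorial growth.
\end{remark}

\section{Alternating subgroups of finite linear groups}\label{Sec:3}

Weisfeiler \cite{Wei84} and Collins \cite{Col07} showed that alternating groups are responsible for the factorial growth in Jordan's theorem. We need a version of this principle which produces an alternating \emph{subgroup} together with its representation.

A subgroup $\Alt_t\subset\GL(W)$ is \emph{standard of multiplicity $u\geq1$} if $W$ is the sum of a trivial representation, possibly zero, and $u$ copies of the standard representation of dimension $t-1$. The aim of this section is the following result.

\begin{theorem}\label{group}
For every $k$ there is a constant $C$ with the following properties. Let $H\subset\GL(W)$ be finite, and let $w=\dim W\geq1$.
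\begin{enumerate}
\item If $H$ contains no standard $\Alt_t$ with $t>k$, then $H$ has an abelian subgroup of index at most $C^w$.
\item If $H$ contains no standard $\Alt_t$ of multiplicity one with $t>k$, then $H$ has an abelian subgroup of index at most $C^ww^{w/2}$.
\end{enumerate}
\end{theorem}

For a finite subgroup $L\subset\GL(W)$, we write $s(L)$ for the codimension of its fixed space.

\subsection{Preliminaries on finite groups}

We use the following known facts.

\begin{enumerate}
\item[(F1)] For $w\geq71$, a finite subgroup of $\GL_w(\CC)$ has an abelian normal subgroup of index at most $(w+1)!$ \cite{Col07}.
\item[(F2)] For large $t$, a proper subgroup of $\Alt_t$ of index at most $t^{3/2}$ is the stabilizer of a letter \cite[Th. 5.2A]{DM96}.
\item[(F3)] For large $t$, an irreducible representation of dimension at most $t^{3/2}$ of a perfect central extension of $\Alt_t$ factors through $\Alt_t$, and is trivial or standard \cite{Ras77,Wag77}.
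\end{enumerate}

Primitive linear groups are always understood to be irreducible.

\begin{lemma}\label{primitive}
Let $\ell\geq2$. Let $P$ be a primitive permutation group of degree $\ell$, or the quotient of a finite primitive subgroup of $\GL_\ell(\CC)$ by its center. Then $P$ has a normal subgroup $\Alt_{t_1}\times\cdots\times\Alt_{t_q}$, with $q\geq0$ and $t_i\geq5$, whose index is at most $\exp(C_0\log^2\ell)$ and for which $\prod(t_i-1)\leq\ell$. Here $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
By Mar\'oti's theorem \cite{Mar02}, a primitive permutation group is a Mathieu group, or has order at most $\ell^{1+\log_2\ell}$, or lies between $\Alt_t^q$ and $\Sym_t\wr\Sym_q$ with $\ell=\binom{t}{j}^q$. In the last case $q\leq\log_2\ell$. If $t\geq5$, the subgroup $\Alt_t^q$ has index at most $2^qq!$. If $t\leq4$, then $|P|\leq24^qq!$. This settles the permutation case.

Let $H\subset\GL_\ell(\CC)$ be primitive. We recall its structure from \cite{Col08}. The generalized Fitting subgroup $F$ is a central product of $Z(H)$, extraspecial groups of orders $p_i^{2n_i+1}$, and quasisimple groups $E_1,\ldots,E_v$. The $E_j$ have faithful irreducible representations of dimensions $\ell_j\geq2$ such that
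\[
\prod_i p_i^{n_i}\prod_j\ell_j\leq\ell,
\qquad
|H/F|\leq v!\prod_i|\mathrm{Sp}_{2n_i}(p_i)|\prod_j|\mathrm{Out}(E_j)|.
\]
If $E_j/Z(E_j)\cong\Alt_t$ with $t\geq9$, then $\ell_j\geq t-1$ and $|\mathrm{Out}(E_j)|\leq2$. For all other $j$, the classification of finite simple groups and the bounds of Landazuri and Seitz \cite{LS74} give $\log|\Aut(E_j)|=O(\log^2\ell_j)$. Since $v\leq\log_2\ell$, the image in $H/Z(H)$ of the product of the $E_j$ of the first kind has the required properties.
\end{proof}

An \emph{atom} of a finite group is a perfect subnormal subgroup with exactly one maximal normal subgroup. Its simple quotient is called its \emph{head}. No proper subnormal subgroup of an atom maps onto the head. The next lemma goes back to Wielandt \cite{Wie39}.

\begin{lemma}\label{atoms}
A surjection $\varphi:H\to\overline H$ of finite groups induces a bijection, preserving heads, from the atoms of $H$ not contained in $\ker\varphi$ to the atoms of $\overline H$. The heads of the atoms of $H$ are its non-abelian composition factors, counted with multiplicity.
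\end{lemma}

\begin{proof}
A non-trivial image of an atom is an atom with the same head. Conversely, let $\overline L$ be an atom of $\overline H$ with head $T$, and consider the surjection $Q=\varphi^{-1}(\overline L)\to T$.

Let $Y\subset Q$ be a subgroup mapping onto $T$. If two normal subgroups of $Y$ map onto $T$, so does their commutator. Hence $Y$ has a smallest normal subgroup $Y^*$ mapping onto $T$. If $Y$ is normal in $Y_1\subset Q$, then $Y_1$ normalizes $Y^*$, so $Y_1^*\subset Y^*$. It follows that $Q^*$ is the smallest subnormal subgroup of $Q$ mapping onto $T$. Therefore $Q^*$ is an atom with image $\overline L$, and it is the only one. The last assertion follows by induction on $|H|$.
\end{proof}

\subsection{Counting composition factors}

\begin{proposition}\label{count}
There is an absolute constant $C_1$ with the following property. Let $H\subset\GL(W)$ be finite, and let $w=\dim W\geq1$. Then $H$ has an abelian subnormal subgroup $A$ and a set $\mathcal L$ of atoms with alternating heads $\Alt_{t(L)}$ such that, if
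\[
\rho=[H:A]\Big/\prod_{L\in\mathcal L}|\Alt_{t(L)}|,
\]
then
\begin{align}
\log\rho+\sum_{L\in\mathcal L}s(L)^{3/4}&\leq C_1(w-w^{4/5}),\label{c1}\\
\sum_{L\in\mathcal L}s(L)\log(t(L)-1)&\leq w\log w.\label{c2}
\end{align}
\end{proposition}

\begin{proof}
Choose $C_2$ so that $C_0\log^2w+w^{3/4}\log w\leq C_2w^{4/5}$ for all $w\geq2$, and put $C_1=C_2/(2^{1/5}-1)$. We use induction on $w$. For $w=1$ we take $A=H$.

\subsubsection*{Direct sums}
Suppose that $W=\bigoplus W_j$ with $H$-invariant summands. Suppose also that data $A_j,\mathcal L_j,\rho_j$ have been chosen for the images $H_j$ of $H$ in $\GL(W_j)$. Let $A$ be the intersection of the preimages of the $A_j$; it is abelian and subnormal. Let $\mathcal L$ be the set of atoms whose image in every $H_j$ is trivial or belongs to $\mathcal L_j$.

By Lemma \ref{atoms}, $\rho$ is the product of the orders of the abelian composition factors between $A$ and $H$, and of the heads of the atoms outside $\mathcal L$. Take composition series from $H_j$ down to $A_j$, and intersect their preimages successively. This shows that the abelian factors between $A$ and $H$ occur, with multiplicity, among those between the $A_j$ and the $H_j$. An atom outside $\mathcal L$ maps to an atom outside $\mathcal L_j$ for some $j$, and it is determined by this image. Hence $\rho\leq\prod\rho_j$.

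Moreover, $s(L)$ is the sum of the corresponding numbers for the images of $L$. Thus the left sides of \eqref{c1} and \eqref{c2} are at most the sums of those for the $H_j$. Both right sides are superadditive in $w$, so the reducible case follows.

\subsubsection*{Imprimitive groups}
Let $H$ be irreducible and imprimitive. Choose a decomposition $W=W_1\oplus\cdots\oplus W_\ell$, with $\ell\geq2$, whose summands are permuted primitively. Let $K$ be the kernel of this permutation action, and apply the preceding construction to $K$. Add to the resulting set the atoms of $H$ which lift the factors $\Alt_{t_i}$ given by Lemma \ref{primitive} for $H/K$. There are at most $\log\ell$ of these, and each has $s(L)\leq w$. The left side of \eqref{c1} is therefore at most
\[
C_1(w-\ell^{1/5}w^{4/5})+C_2w^{4/5}\leq C_1(w-w^{4/5}).
\]
The left side of \eqref{c2} is at most $w\log(w/\ell)+w\log\ell=w\log w$.

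\subsubsection*{Primitive groups}
Take $A=Z(H)$, and let $\mathcal L$ consist of the atoms lifting the factors given by Lemma \ref{primitive}. Then \eqref{c2} holds, and the left side of \eqref{c1} is at most $C_2w^{4/5}\leq C_1(w-w^{4/5})$.
\end{proof}

\subsection{Lifting an alternating quotient}

We write $D_{e,t}$ for the subgroup of $\mu_e^t$ formed by the elements whose coordinates have product one.

\begin{lemma}\label{lift}
Let $t$ be large. If a finite group $L\subset\GL(W)$ maps onto $\Alt_t$ and $s(L)\leq t^{3/2}$, then $L$ contains a standard $\Alt_t$.
\end{lemma}

\begin{proof}
We may assume that no proper subgroup of $L$ maps onto $\Alt_t$. Then $L$ is perfect. The kernel $K$ of $L\to\Alt_t$ lies in every maximal subgroup, so it is nilpotent. It also contains every proper normal subgroup. Hence every non-trivial quotient of $L$ maps onto $\Alt_t$ and has the same minimality property.

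Let $U$ be a non-trivial irreducible constituent of $W$, so that $\dim U\leq t^{3/2}$. We claim that $U$ is primitive. Otherwise write $U=U_1\oplus\cdots\oplus U_\ell$, with $\ell\geq2$ and the summands permuted primitively. The stabilizer $L_1$ of $U_1$ is a maximal subgroup, so it contains $K$. By (F2), $\ell=t$ and $L_1/K\cong\Alt_{t-1}$.

Let $P$ be the image of $L_1$ in $\GL(U_1)$. Since $\dim U_1\leq\sqrt t$, fact (F1) shows that $P$ has no quotient $\Alt_{t-1}$. So $P$ is the image of $K$, and it is nilpotent. It is non-trivial, since otherwise $U$ would be a permutation representation, hence reducible. Consequently there are a prime $q$ and a character $L_1\to\mu_q$ which is non-trivial on $K$.

Induce this character to $L$. The image of the induced representation is a perfect group $\overline L\subset\mu_q^t\rtimes\Alt_t$, in which $K$ has a non-trivial image $\overline K$. Taking determinants gives $\overline L\subset D_{q,t}\rtimes\Alt_t$. By (F3), $\overline K$ does not consist of scalars. The commutator of a non-scalar element of $\overline K$ with a suitable $3$-cycle is a non-trivial element supported on at most three coordinates. A second commutator, with a $3$-cycle meeting this support in exactly one letter, gives an element $(\zeta,\zeta^{-1},1,\ldots,1)$ with $\zeta\neq1$, up to the order of the coordinates. Thus $\overline K=D_{q,t}$ and $\overline L=D_{q,t}\rtimes\Alt_t$. This contradicts minimality and proves the claim.

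Let $L_U$ be the image of $L$ in $\GL(U)$. Its only non-abelian composition factor is $\Alt_t$, whose order exceeds $\exp(C_0\log^2\dim U)$. By Lemma \ref{primitive}, $\Alt_t$ is a normal subgroup of $L_U/Z(L_U)$, and by minimality it is the whole group. Now (F3) shows that $K$ acts trivially on $U$ and that $U$ is standard. As this holds for every $U$, we obtain $K=1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group}]
We may increase $k$ so that Lemma \ref{lift} applies to all $t>k$. Take $A$ and $\mathcal L$ from Proposition \ref{count}. Call $L\in\mathcal L$ \emph{thin} if $t(L)>k$ and $s(L)\leq t(L)^{3/2}$. Every other member of $\mathcal L$ satisfies $\log|\Alt_{t(L)}|\leq C's(L)^{3/4}$, where $C'\geq1$ depends only on $k$. By \eqref{c1},
\[
\log[H:A]\leq C'C_1w+\sum_{L\text{ thin}}\log|\Alt_{t(L)}|.
\]
In case (1) there are no thin atoms, by Lemma \ref{lift}. In case (2) the same lemma gives $s(L)\geq2(t(L)-1)$ for every thin $L$. Since $|\Alt_t|\leq(t-1)^{t-1}$, inequality \eqref{c2} bounds the last sum by $\frac12w\log w$.
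\end{proof}

\section{Invariant equations and linear automorphisms}\label{Sec:4}

Let $X\subset\PP(V)$ be a smooth complete intersection of type $\dd$, where $\dim V=n=N+1$. Let $G\subset\GL(V)$ be the stabilizer of $X$, so that $\Aut(X)=G/\CC^*$. The finite group $G\cap\SL(V)$ maps onto $\Aut(X)$.

Let $I$ be the ideal of $X$ and $\mathfrak m$ the irrelevant ideal. A finite subgroup of $G$ preserves a graded complement of $\mathfrak mI$ in $I$. This complement has dimension $c$, and any homogeneous basis of it is a system of equations for $X$. If the subgroup is abelian, we may therefore choose the $f_i$ to be eigenvectors. If it has no non-trivial representation of dimension at most $c$, we may choose them invariant.

\subsection{Abelian subgroups}

Bounds of the following kind are standard for hypersurfaces; compare \cite{HS81,EL25}.

\begin{lemma}\label{abelian}
Let $A\subset G$ be a finite abelian group with $s$ distinct characters on $V$. Then the image of $A$ in $\Aut(X)$ has order at most $(2d)^s$.
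\end{lemma}

\begin{proof}
Choose equations which are eigenvectors of $A$. Let $T\subset\PGL(V)$ be the torus of dimension $s-1$ which acts by a scalar on each eigenspace of $A$. Let $T_0$ be the subgroup of $T$ for which every $f_i$ is an eigenvector. It contains the image of $A$, and it is finite because it preserves $X$.

The group $T_0$ is the common kernel of the characters given by quotients of two monomials of the same $f_i$. Normalize the last scalar to be one. These characters are then vectors of length at most $2d$ in $\mathbb Z^{s-1}$. Some $s-1$ of them are independent, and $|T_0|$ is at most the absolute value of their determinant. Hadamard's inequality gives the result.
\end{proof}

\subsection{Gradients at eigenvectors}

The next lemma refines the eigenvalue argument used for hypersurfaces by Gonz\'alez-Aguilera and Liendo \cite{GL13}.

\begin{lemma}\label{eigen}
Let $g\in G$ have finite order and fix $f_1,\ldots,f_c$, and denote its eigenspaces by $V_\eta$. Let $\zeta$ be a primitive $r$-th root of unity with $\dim V_\zeta>c_r(0)$. If $b\not\equiv0\pmod r$ and $c_r(b)\geq1$, then
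\[
\dim V_{\zeta^{1-b}}\geq\dim V_\zeta-c_r(0)+c_r(b)-1.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the intersection of $V_\zeta$ with the affine cone over $X$. The equations whose degree is not divisible by $r$ vanish on $V_\zeta$. Hence $\dim Y\geq\dim V_\zeta-c_r(0)\geq1$.

For $v\in V_\zeta$ and $v'\in V_\eta$, invariance gives
\[
\zeta^{d_i-1}\eta\,(df_i)_v(v')=(df_i)_v(v').
\]
So, if $d_i\equiv b\pmod r$, then $(df_i)_v$ vanishes on every eigenspace other than $V_{\zeta^{1-b}}$. Put $a=\dim V_{\zeta^{1-b}}$. These differentials form a $c_r(b)\times a$ matrix which vanishes at the origin and has rank $c_r(b)$ at every other point of $Y$. In particular $a\geq c_r(b)$, and the maximal minors cut out the origin in $Y$. The Eagon--Northcott bound for the height of an ideal of minors \cite{EN62} gives $\dim Y\leq a-c_r(b)+1$.
\end{proof}

\subsection{Reflections}

Fix an integer $k>\max(c+1,d,8)$. For $t\geq k$, the group $\Alt_t$ has no non-trivial representation of dimension at most $c$. A \emph{reflection} is an element of finite order whose fixed space is a hyperplane.

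\begin{lemma}\label{symmetric}
Suppose that $G$ contains a standard $\Alt_t$ of multiplicity one, with $t\geq k$. Then every $\Alt_t$-invariant polynomial of degree at most $d$ is invariant under the corresponding reflection group $\Sym_t$. In particular, $\Sym_t\subset G$.
\end{lemma}

\begin{proof}
An invariant of $\Alt_t$ is the sum of an invariant and an anti-invariant of $\Sym_t$. The latter is divisible by the equations of the $\binom t2>d$ reflecting hyperplanes, so it is zero. The equations of $X$ can be chosen $\Alt_t$-invariant, which gives the last assertion.
\end{proof}

By the classification of Shephard and Todd (see \cite{LT09}), an irreducible reflection group of rank $t\geq9$ is either $\Sym_{t+1}$ or a monomial group $G(e,p,t)$ with $e\geq2$. The latter lies between $D_{e,t}\rtimes\Sym_t$ and $\mu_e^t\rtimes\Sym_t$.

\begin{lemma}\label{reflection}
Let $R\subset G$ be a finite reflection group which acts irreducibly on a subspace $U$ of dimension $t\geq k$, and trivially on a complement.
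\begin{enumerate}
\item If $R=G(e,p,t)$, then $e$ divides $m$. Moreover, the equations of $X$ can be chosen to be symmetric polynomials in $x_1^e,\ldots,x_t^e$, with coefficients depending on the remaining coordinates.
\item The normalizer of $R$ in $\GL(U)$ has order at most $\beta(t)$ modulo scalars. More precisely, this order is at most $e^{t-1}t!$ for $R=G(e,p,t)$, and at most $(t+1)!$ for $R=\Sym_{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subgroup $D_{e,t}\rtimes\Alt_t$ is generated by conjugates of $\Alt_t$, so we may take the $f_i$ invariant under it. In a monomial fixed by $D_{e,t}$, the exponents of $x_1,\ldots,x_t$ are congruent modulo $e$. If the degree is at most $d<t$, one of them is zero, so all are divisible by $e$. By Lemma \ref{symmetric}, each $f_i$ is then a weighted homogeneous polynomial in the remaining coordinates $y$ and the power sums $P_j=\sum_lx_l^{ej}$, with $1\leq j\leq d$.

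Take the point $v$ with $y=0$ and $x_l^e=\exp(2\pi\sqrt{-1}\,l/t)$. All these power sums vanish at $v$, so $v\in X$. Products of two or more of the generators $y,P_j$ have zero differential at $v$. Since $(df_i)_v\neq0$ and $d_i\geq2$, some $P_j$ occurs by itself as a term of $f_i$. Hence $d_i=ej$.

(2) The diagonal subgroup of $G(e,p,t)$ is its largest abelian normal subgroup, and its eigenspaces are the coordinate lines. So the normalizer is monomial. If a diagonal matrix normalizes $R$, then conjugating the transpositions shows that the ratios of its entries lie in $\mu_e$. This gives the bound $e^{t-1}t!$. For $\Sym_{t+1}$, use Schur's lemma and the fact that all its automorphisms are inner. Both bounds are at most $\beta(t)$, by (1) and the inequality $t+1\leq2^{t-1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sec:5}

We keep the notation of Section \ref{Sec:4}. For $a,b\geq1$ we have
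\[
\frac{\beta(a)\beta(b)}{\beta(a+b)}\leq(a+b)\binom{a+b}{a}^{-1}.
\]
We may therefore increase $k$, in terms of $d$ only, so that
\begin{equation}\label{merge}
\beta(a)\beta(b)\leq\frac{\beta(a+b)}{2d\,(a+b)^2}\qquad\text{for all } a,b\geq k.
\end{equation}

Every element of $\Aut(X)$ has at most one lift to $G$ which is a reflection. Hence the reflections of $G$ generate a normal subgroup with finite image in $\PGL(V)$ and finite group of determinants. This subgroup is finite. Let $R_1,\ldots,R_h$ be its irreducible factors of rank at least $k$, where possibly $h=0$. They give a decomposition
\[
V=U_1\oplus\cdots\oplus U_h\oplus W,
\]
in which $R_j$ acts irreducibly on $U_j$ and trivially on the other summands. The group $G$ permutes the $U_j$ and preserves $W$. Set $t_j=\dim U_j$ and $w=\dim W$.

\begin{lemma}\label{estimate}
There is a constant $C_3$, depending only on $\dd$, such that
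\[
|\Aut(X)|\leq C_3\,\frac{w!}{2^w}\;h!\,(2d)^h\prod_{j=1}^h\beta(t_j).
\]
\end{lemma}

\begin{proof}
Let $G_1\subset G$ be the subgroup which preserves every $U_j$ and acts on it by a scalar. By Lemma \ref{reflection}, its index is at most $h!\prod\beta(t_j)$. The finite group $G_2=G_1\cap\SL(V)$ maps onto $G_1/\CC^*$. Let $H$ be the image of $G_2$ in $\GL(W)$.

Suppose that $H$ contains a standard $\Alt_t$ of multiplicity one, with $t>k$. The commutator subgroup of its preimage in $G_2$ acts trivially on every $U_j$, and maps isomorphically onto $\Alt_t$. By Lemma \ref{symmetric}, $G$ then contains an irreducible reflection group of rank $t-1\geq k$ whose roots lie in $W$. Such a group lies in one of the $R_j$, which is a contradiction.

By Theorem \ref{group}(2), $H$ has an abelian subgroup of index at most $C^ww^{w/2}$, a number which we read as $1$ if $w=0$. The preimage of this subgroup in $G_2$ is abelian and has at most $h+w$ distinct characters on $V$. Lemma \ref{abelian} gives
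\[
|G_1/\CC^*|\leq(2d)^{h+w}C^ww^{w/2}.
\]
Finally, $(4dC)^ww^{w/2}/w!$ is bounded independently of $w$.
\end{proof}

\begin{lemma}\label{gap}
Unless $h=1$ and $w=0$, we have $|\Aut(X)|\leq 2dC_3\,\beta(n)/n$.
\end{lemma}

\begin{proof}
If $h=0$, Lemma \ref{estimate} gives $|\Aut(X)|\leq C_3n!/2^n\leq C_3\beta(n)/n$.

Let $h\geq1$, and put $s_j=t_1+\cdots+t_j\geq j$. Repeated use of \eqref{merge} gives
\[
h!\,(2d)^h\prod_{j=1}^h\beta(t_j)\leq2d\,\beta(n-w)\prod_{j=2}^h\frac{j}{s_j^2}
\leq2d\,\beta(n-w)\prod_{j=2}^h\frac1{s_j}.
\]
If $w=0$ and $h\geq2$, the last product is at most $1/s_h=1/n$. If $w\geq1$, then $w\leq n-1$, and
\[
\beta(n-w)\,w!\leq\beta(n)\binom nw^{-1}\leq\frac{\beta(n)}n.
\]
In both cases the result follows from Lemma \ref{estimate}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

It remains to consider $h=1$ and $w=0$. Then $G$ normalizes the irreducible reflection group $R_1$ of rank $n$, and Lemma \ref{reflection} gives $|\Aut(X)|\leq\beta(n)$.

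If $m=1$, the same lemma forces $R_1=\Sym_{n+1}$, and $X$ is symmetric by Lemma \ref{symmetric}. If $m\geq2$ and $R_1=G(m,p,n)$, then $X$ is symmetric by Lemma \ref{reflection}(1). Otherwise $m\geq2$, and $R_1$ is either $\Sym_{n+1}$ or $G(e,p,n)$ with $e\leq m/2$. In these cases Lemma \ref{reflection}(2) gives
\[
|\Aut(X)|\leq(n+1)2^{1-n}\beta(n).
\]

Together with Lemma \ref{gap}, this provides a constant $C$ such that either $|\Aut(X)|\leq C\beta(n)/N$, or $X$ is symmetric and $|\Aut(X)|\leq\beta(n)$. A symmetric complete intersection has at least $\beta(n)$ automorphisms. The theorem follows for $N>C$. \qed

\section{Proof of Theorem \ref{exp}}\label{Sec:6}

\subsection{Proof of the upper bound}

Since $\dd$ is not balanced, there are $r$ and $b\not\equiv0,1\pmod r$ with $c_r(b)\geq c_r(0)+2$. Take $k$ as in Section \ref{Sec:4}, with $k\geq2cr$.

Suppose that $G$ contains a standard $\Alt_t$, with $t>k$, of some multiplicity $u$. Choose equations invariant under it, and let $g\in\Alt_t$ be a product of $2c$ disjoint cycles of length $r$. Every $r$-th root of unity other than $1$ is an eigenvalue of $g$ of multiplicity $2cu>c_r(0)$. This applies both to a primitive root $\zeta$ and to $\zeta^{1-b}$. Lemma \ref{eigen} then gives $c_r(b)\leq c_r(0)+1$, a contradiction.

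By Theorem \ref{group}(1), the group $G\cap\SL(V)$ has an abelian subgroup of index at most $C^n$. Lemma \ref{abelian} now gives $|\Aut(X)|\leq(2dC)^{N+1}$. This is the required bound, after enlarging the constant.

\subsection{Proof of the lower bound}

The construction works for every type. Let $j=\lfloor(N+1)/(c+1)\rfloor$. Divide the coordinates into $x_1,\ldots,x_j$ and a set $z$ containing distinct variables $z_{il}$, for $1\leq i\leq c$ and $1\leq l\leq j$. Put
\[
f_i=\begin{cases}
\sum_l\alpha_{il}x_l^{d_i}+h_i(z) & \text{if $d_i$ is even},\\[2pt]
\sum_lz_{il}x_l^{d_i-1}+h_i(z) & \text{if $d_i$ is odd},
\end{cases}
\]
where the constants $\alpha_{il}$ and the forms $h_i$ of degree $d_i$ are general.

By Bertini's theorem, the intersection is transverse where $z\neq0$. Consider a solution with $z=0$. The differentials of the equations of even degree involve only the $dx_l$, and they are independent by Bertini's theorem in $\PP^{j-1}$. The differentials of the equations of odd degree are non-zero and involve disjoint sets of the $dz_{il}$. So $X$ is a smooth complete intersection. The changes of sign of the $x_l$ give $2^j$ distinct automorphisms. \qed

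\subsection{Proof of Corollary \ref{codim2}}

In case (1) we have $m=\delta$, and the type is $(ma,m(a+1))$ for some $a$. The assertion follows from Proposition \ref{examples} and Theorem \ref{main}. In case (3) the type is not balanced: either the degrees are equal, or we may take $r=\delta$ and $b=d_1$. So Theorem \ref{exp} applies.

In case (2) we have $m=1$, and Theorem \ref{main} gives the upper bound. For the lower bound, use coordinates $x_1,\ldots,x_N,y$, write $p_j=\sum_lx_l^j$, and set
\[
f_1=p_{d_1}+y\,p_{d_1-1}+\alpha_1y^{d_1},\qquad f_2=p_{d_2}+\alpha_2y^{d_2}.
\]
For general $\alpha_1,\alpha_2$ the intersection is transverse where $y\neq0$, by generic smoothness. Suppose that a non-trivial relation $\lambda_1df_1+\lambda_2df_2=0$ holds at a point with $y=0$. The coefficients of the $dx_l$ show that $\lambda_1\lambda_2\neq0$, and that all non-zero $x_l$ have the same $\delta$-th power. Since $\delta$ divides $d_1-1$, it follows that $p_{d_1-1}\neq0$. But the coefficient of $dy$ is $\lambda_1p_{d_1-1}$, a contradiction. Thus $X$ is smooth, and $\Sym_N$ acts faithfully on it. \qed

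\begin{thebibliography}{YYZ25}

\bibitem[Ben13]{Ben13} O. Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, J. London Math. Soc. \textbf{87} (2013), 138--156.

\bibitem[CPZ24]{CPZ24} X. Chen, X. Pan and D. Zhang, \emph{Automorphism and cohomology II: complete intersections}, arXiv:1511.07906.

\bibitem[Col07]{Col07} M. J. Collins, \emph{On Jordan's theorem for complex linear groups}, J. Group Theory \textbf{10} (2007), 411--423.

\bibitem[Col08]{Col08} M. J. Collins, \emph{Bounds for finite primitive complex linear groups}, J. Algebra \textbf{319} (2008), 759--776.

\bibitem[Cui26]{Cui26} Z. Cui, \emph{Generic triviality of linear automorphisms of complete intersections}, arXiv:2609.17050.

\bibitem[DM96]{DM96} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

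\bibitem[DLP26]{DLP26} J. Duque Franco, A. Liendo and A. J. Palomino, \emph{Automorphism groups of rigid complete intersections}, arXiv:2607.12139.

\bibitem[EN62]{EN62} J. A. Eagon and D. G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A \textbf{269} (1962), 188--204.

\bibitem[EL25]{EL25} L. Esser and J. Li, \emph{Hypersurfaces with large automorphism groups}, Trans. Amer. Math. Soc. \textbf{378} (2025).

\bibitem[GL13]{GL13} V. Gonz\'alez-Aguilera and A. Liendo, \emph{On the order of an automorphism of a smooth hypersurface}, Israel J. Math. \textbf{197} (2013), 29--49.

\bibitem[HS81]{HS81} A. Howard and A. J. Sommese, \emph{On the orders of the automorphism groups of certain projective manifolds}, in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 145--158.

\bibitem[LS74]{LS74} V. Landazuri and G. M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

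\bibitem[LT09]{LT09} G. I. Lehrer and D. E. Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem[Mar02]{Mar02} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002), 631--640.

\bibitem[Ras77]{Ras77} R. Rasala, \emph{On the minimal degrees of characters of $S_n$}, J. Algebra \textbf{45} (1977), 132--181.

\bibitem[Wag77]{Wag77} A. Wagner, \emph{An observation on the degrees of projective representations of the symmetric and alternating group over an arbitrary field}, Arch. Math. \textbf{29} (1977), 583--589.

\bibitem[Wei84]{Wei84} B. Weisfeiler, \emph{Post-classification version of Jordan's theorem on finite linear groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{81} (1984), 5278--5279.

\bibitem[Wie39]{Wie39} H. Wielandt, \emph{Eine Verallgemeinerung der invarianten Untergruppen}, Math. Z. \textbf{45} (1939), 209--244.

\bibitem[YYZ25]{YYZ25} S. Yang, X. Yu and Z. Zhu, \emph{On automorphism groups of smooth hypersurfaces}, J. Algebraic Geom. \textbf{34} (2025).

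\end{thebibliography}

\end{document}
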